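\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{Sharp Bounds on the Efficiency of Chaos Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask how large a basin of attraction can be guaranteed when a fixed point of an $n$-dimensional map is controlled by parameter perturbation, given the linear part and a quadratic bound $K$ on the remainder. The best guaranteed basin, over all linear and nonlinear rules, is convex. Its inner radius $r$ satisfies
$\frac12\le K\lambda_{\max}(P)\,r\le C\sqrt{\min(n,\tau)}\,\log(2+\tau/n)$,
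where $P$ solves a Riccati equation and $\tau$ is the half-life of the corresponding linear system. The upper bound has the right order for all $n\ge2$ and all $\tau$. For the Zero-Spectral-Radius method we enclose the guaranteed basin between two similar ellipsoids of ratio $2\sqrt n$, which again is the right order. We express the radii through the eigenvalues, show that the OGY-method can lose an exponential factor, and find the rate at which the basin collapses when eigenvalues merge.
\end{abstract}

\section{Introduction}

A chaotic orbit can be captured at an unstable fixed point by small changes of a parameter, once it has come close enough. This is the OGY-method \cite{ogy}, whose relation to pole placement is explained in \cite{rgod}. Chanfreau and Lyyjynen \cite{cl} derived it, together with the Zero-Spectral-Radius method (ZSR), from one formula for the control coefficients. They judged the two methods by their basins of attraction, which they plotted, and in some cases calculated, for maps in two and three dimensions. They observed that the two basins usually have nearly the same outline, and that close eigenvalues make them narrow. Their general theorem concerns only the linear part and does not say how close is close enough.

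Much is now known about inner estimates of a basin. The Lyapunov argument is classical \cite{kh}, resolvent bounds were used in \cite{klh}, and computable certificates can be found in \cite{bcb,lg,ksh,eh}. These are sufficient conditions. Robust domains of attraction are characterized implicitly in \cite{sfl}. In the opposite direction, the loss of control in extended systems has been explained by transient growth acting together with the nonlinear terms \cite{es,gh}, a mechanism familiar from shear flows \cite{bdt}. That work rests on scaling arguments and simulation. Limits that hold for every feedback have been proved for linear systems, for instance for the quadratic cost \cite{sr} and for the overshoot under linear feedback \cite{qw}. We know of no general theorem that says how much of the basin the Lyapunov estimate misses, or how much a better rule could add.

Our aim is to answer both questions for the basin that is guaranteed for every quadratically bounded remainder. For each stabilizing linear rule we bound its radius from both sides. We then prove the same upper bound for all rules at once, including nonlinear ones with memory, and show that its order cannot be improved. The main theorem allows any number of parameters, and repeated, defective or neutral eigenvalues. It follows that the linear-quadratic (LQ) rule, which was applied to chaotic lattices in \cite{gcs}, is nearly optimal. The OGY- and ZSR-methods can be far from optimal.

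The contents are as follows.

{\bf Section 2.} The guaranteed basin and its size. The main result is Theorem~2.2.

{\bf Section 3.} Formulae for the radii of the ZSR-, OGY- and LQ-methods, a comparison of the three, and the case of merging eigenvalues.

{\bf Section 4.} Maps showing that the bounds are sharp.

\section{General theory and basin estimates}

We place the fixed point at the origin and write the map as
\begin{equation}\label{map}
x\to Mz+N(z),\qquad z=(x,p)\in\R^n\times\R^m,\qquad Mz=Jx+Wp .
\end{equation}
Here $p$ is the perturbation of the parameters. The Euclidean norm is $|\cdot|$ and its closed unit ball is $\BB$. The remainder $N$ is called {\it admissible} if
\[
|N(z)|\le K|z|^2\qquad\mbox{for all } z .
\]
We assume that $J+WL$ is stable (has spectral radius less than one) for some $L$. Two settings are treated together.

\begin{itemize}
\item {\it The linear setting.} A rule $p=Lx$ with stable $A=J+WL$ is given, for instance the OGY- or the ZSR-rule. The {\it allowed} pairs are $z=(x,Lx)$.
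\item {\it The free setting.} All pairs $z$ are allowed. Now $L$ denotes the LQ-rule, which minimizes $\sum_t|z_t|^2$ when $N=0$. It is standard \cite{am} that this rule is linear, that $A=J+WL$ is stable, and that $L=-W^\top PA$ with $P$ as below.
\end{itemize}

In both settings $P$ is the solution of $P=I+L^\top L+A^\top PA$. Thus $x^\top Px$ is the sum of $|z_t|^2$ along the linear controlled orbit of $x$. In the free setting $P$ is the solution of the Riccati equation. Put
\[
\ip ux=u^\top Px,\qquad \|x\|^2=\ip xx,\qquad \gamma^2=\lambda_{\max}(P),
\]
\[
D(x)=\|x\|^2-\|Ax\|^2=|x|^2+|Lx|^2 .
\]
In the norm $\|\cdot\|$ the matrix $A$ is a strict contraction. Its {\it half-life} $\tau$ is the least integer with $\|A^\tau\|\le1/2$. For every $u\in\R^n$ and every allowed $z=(x,p)$ we have
\begin{equation}\label{id}
\ip ux=\ip{Au}{Mz}+(u,Lu)\cdot z .
\end{equation}
For $p=Lx$ this is the equation for $P$. In the free setting the right side is independent of $p$, because $L=-W^\top PA$.

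Replacing $z$ by $Kz$ reduces everything to $K=1$, which we assume in the proofs of this section. We fix an eigenvector $e$ of $P$ with eigenvalue $\gamma^2$ and $|e|=1$.

\subsection{Describing the guaranteed basin}

The first theorem uses the standard construction of a maximal robustly invariant set \cite{be,hmv}. The quadratic bound makes its boundary an exact threshold between capture and escape.

\head{Theorem 2.1.} {\it In either setting there is a compact convex set $\CC=-\CC$, with the origin in its interior, that has the following properties.

(a) One continuous rule $p=\pi(x)$ brings every interior point of $\CC$ to the origin, for every admissible $N$. In the linear setting it is the given rule.

(b) There is one admissible $N_*$ for which no allowed sequence of controls brings any other point to the origin. For $N_*$ all orbits starting outside $\CC$ tend to infinity.

If a rule, possibly with memory, and a starting point outside $\CC$ are given, then escape to infinity also occurs for some admissible $N$ of class $C^\infty$.}

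\head{Proof.} Call a set invariant if for each of its points $x$ there is an allowed $z=(x,p)$ such that the ball $Mz+|z|^2\BB$ lies in the set. If such a set has $R=\sup|x|<\infty$, then $|x|^2\le|z|^2\le R$. Hence $R\le1$ and $|z|\le1$. The union $\CC$ of all bounded invariant sets is therefore invariant and lies in $\BB$. Its closure and its negative are invariant. So is its convex hull, since $|z|^2$ is convex. Thus $\CC$ is compact, convex and symmetric.

For $z=(x,Lx)\ne0$ and $|f|\le|z|^2$ we have the usual Lyapunov estimate
\begin{equation}\label{lyap}
\|Ax+f\|\le\sqrt{\|x\|^2-|z|^2}+\gamma|z|^2
\le\|x\|-|z|^2\Big(\frac1{2\|x\|}-\gamma\Big).
\end{equation}
So $\CC$ contains the ellipsoid $\gamma\|x\|\le1/2$.

Let $\nu$ be the norm with unit ball $\CC$, let $h(y)=\max_{x\in\CC}y\cdot x$, and let $r$ be the largest number with $r\BB\subset\CC$. For $s\ge0$ put
\[
\Psi_s(z)=\max_{|f|\le s|z|^2}\nu(Mz+f)=\max_{h(y)=1}\big(y\cdot Mz+s|y||z|^2\big).
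\]
Since $h(y)\le|y|$, we have
\begin{equation}\label{Psi}
\Psi_{s'}(z)\ge\Psi_s(z)+(s'-s)|z|^2\quad(s'\ge s),\qquad \Psi_1(sz)=s\Psi_s(z).
\end{equation}
If $\nu(x)=1$, the minimum of $\Psi_1$ over the allowed $z=(x,p)$ equals $1$. It is at most $1$ by invariance. If it were smaller, then $\CC\cup\{sx\}$ would be invariant for some $s>1$.

In the free setting the minimizing $p$ is unique and continuous in $x$, because $\Psi_1$ is strongly convex. Extend it to a positively homogeneous rule $\pi$. In the linear setting let $\pi=L$. Write $s_t=\nu(x_t)$, and note that $|z|\ge r$ when $\nu(x)=1$. For $s_t<1$, (\ref{Psi}) gives $s_{t+1}\le s_t(1-(1-s_t)r^2)$. This proves (a).

Let $N_*(z)$ be a maximizing $f$ in the definition of $\Psi_1(z)$. For $s_t\ge1$ and any allowed control, (\ref{Psi}) gives $s_{t+1}\ge s_t(1+(s_t-1)r^2)$. This proves (b).

Finally, along an orbit of $N_*$ that starts outside $\CC$, the points $z_t$ are distinct and tend to infinity. Take smooth functions $0\le\beta_t\le1$ with $\beta_t(z_t)=1$ and disjoint, locally finite supports. Then $N(z)=|z|^2\sum_t\beta_t(z)N_*(z_t)/|z_t|^2$ is smooth and admissible, and it produces the same orbit. \done

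We call the interior of $\CC$ the {\it guaranteed basin} and $r$ its {\it radius}. In the free setting we also write $r_*$. No rule guarantees a ball of radius larger than $r_*$.

\subsection{Estimating its size}

Let $\mathcal E(c)$ be the ellipsoid $K\gamma\|x\|\le c$. Its shortest semi-axis is $c/(K\gamma^2)$.

\head{Theorem 2.2.} {\it The following statements hold in both settings.

(a) We have $\mathcal E(1/2)\subset\CC\subset\mathcal E(2\sqrt\tau)$. If $A$ is nilpotent, as it is for the ZSR-method, then $\CC\subset\mathcal E(\sqrt n)$.

(b) The radius satisfies
\begin{equation}\label{main}
\frac12\le K\gamma^2r\le\min\Big\{2\sqrt\tau,\ 4000\sqrt n\,\log\Big(2+\frac\tau n\Big)\Big\}.
\end{equation}

(c) If $\varrho$ is the spectral radius of $A$, then $\tau\le\min\{3\gamma^2,\ 7n/(1-\varrho)\}$.}

\medskip
The inner ellipsoid is the classical estimate (\ref{lyap}). The new assertions are the outer ellipsoids and the upper bound in (\ref{main}). The LQ-rule has the same $P$ in both settings, so its radius satisfies
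\begin{equation}\label{near}
r_{\rm LQ}\le r_*\le8000\sqrt n\,\log\Big(2+\frac7{1-\varrho}\Big)\,r_{\rm LQ}.
\end{equation}
The factor in (\ref{near}) does not depend on the size of the control coefficients or on the conditioning of the eigenvectors.

\head{Proof of (a).} Start at a point $x_0\in\CC$ where $\|x\|^2$ takes its largest value $S$. At each step choose $z_t$ as in the definition of invariance, and put $x_{t+1}=Mz_t\pm|z_t|^2e$ with independent fair signs. The orbit stays in $\CC$.

Taking $u=x$ in (\ref{id}) and using the Cauchy--Schwarz inequality gives $\|Mz\|^2+|z|^2\ge\|x\|^2$. Hence
\[
\E\|x_{t+1}\|^2\ge\E\|x_t\|^2-\E|z_t|^2+\gamma^2\E|z_t|^4 .
\]
Put $V=\sum_{t<\tau}\E|z_t|^2$. Summation gives $S\ge S-V+\gamma^2V^2/\tau$, so $V\le\tau/\gamma^2$.

Next apply (\ref{id}) with $u=A^tx_0$ and $z=\E z_t$, and sum over $t<\tau$. This gives
\[
S\le\ip{A^\tau x_0}{\E x_\tau}+\sqrt{SV}\le S/2+\sqrt{SV}.
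\]
Thus $S\le4V\le4\tau/\gamma^2$. If $A^n=0$, use $n$ steps in place of $\tau$. The first term then vanishes, and $S\le V\le n/\gamma^2$. \done

This proves (\ref{main}) except for the logarithmic bound. When $\tau$ is much larger than $n$, independent signs cancel too much, and the remainder has to act coherently over long times. The next subsection shows that the finite dimension makes this possible.

\subsection{Removing the slow modes}

Estimating functions of a contraction by the Blaschke product of its eigenvalues is an established technique \cite{ds,srw}, and bounds of the type $n/(1-\varrho)$ are known for Markov chains \cite{je}. We need the following weighted form.

\head{Lemma 2.3.} {\it Let $T$ be a strict contraction with eigenvalues $\mu_1,\dots,\mu_n$. Put
\[
D_T(x)=\|x\|^2-\|Tx\|^2,\qquad B(\zeta)=\prod_j\frac{\zeta-\mu_j}{1-\bar\mu_j\zeta}.
\]
Let $0<\sigma<1$ and let $\varphi$ be analytic near the closed unit disc. Suppose that $\varphi/B$ has no poles in $\sigma\le|\zeta|\le1$ and that $|\varphi|\le|B|$ on $|\zeta|=\sigma$. Then, for all $u$,}
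\[
\sum_{t\ge0}\sigma^{-2t}D_T\big(T^t\varphi(T)u\big)\le\|u\|^2 .
\]

\head{Proof.} We work in the complexified space. For $|\zeta|=\sigma$, expanding the squares gives
\begin{equation}\label{mob}
\|(I-\bar\zeta T)x\|^2-\|(\zeta-T)x\|^2=(1-\sigma^2)D_T(x).
\end{equation}
So $G=(\zeta-T)(I-\bar\zeta T)^{-1}$ is a contraction. Since $|\det G|=|B(\zeta)|$, its singular values lie between $|B(\zeta)|$ and $1$. If $B(\zeta)\ne0$, it follows that
\[
|B(\zeta)|^2\big(\|G^{-1}u\|^2-\|u\|^2\big)\le\|u\|^2-\|G^*u\|^2 .
\]
Use (\ref{mob}) for $T$ on the left and for $T^*$ on the right. We obtain
\[
|\varphi(\zeta)|^2D_T\big((\zeta-T)^{-1}u\big)\le D_{T^*}\big((I-\zeta T^*)^{-1}u\big).
\]
The mean of the right side over the circle is $\sum_t\sigma^{2t}D_{T^*}(T^{*t}u)\le\|u\|^2$.

The function $\varphi(\zeta)(\zeta-T)^{-1}u$ is analytic for $\sigma\le|\zeta|\le1$. Therefore
\[
T^t\varphi(T)u=\frac1{2\pi i}\oint_{|\zeta|=\sigma}\zeta^t\varphi(\zeta)(\zeta-T)^{-1}u\,d\zeta .
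\]
So the vectors $\sigma^{-t-1}T^t\varphi(T)u$ are Fourier coefficients of this function on $|\zeta|=\sigma$. Bessel's inequality for the positive form $D_T$ now gives the claim. \done

\head{Proof of Theorem 2.2(c).} From $D(x)\ge\|x\|^2/\gamma^2$ we get $\|A\|^2\le1-\gamma^{-2}$. Hence $\tau\le\lceil\gamma^2\log4\rceil\le3\gamma^2$.

Next take $T=A$ and $\sigma=1-(1-\varrho)/(4n)$. On $|\zeta|=\sigma$ each factor of $B$ has modulus at least $(\sigma-\varrho)/(1-\sigma\varrho)\ge1-1/(2n)$. So the lemma applies with $\varphi=1/2$. Since $\|A^tu\|^2=\sum_{j\ge t}D(A^ju)$, it gives $\|A^t\|\le2\sigma^t$. Thus $\tau\le\lceil4n\log4/(1-\varrho)\rceil\le7n/(1-\varrho)$. \done

Put $v=e/\gamma$, so that $\|v\|=1$. For $0<\rho<1$ define
\[
\|u\|_\rho^2=\sum_{t\ge0}\rho^{-2t}D(A^tu),\qquad q(\rho)=\max\{\ip vu:\|u\|_\rho\le1\}.
\]
On the subspace where it is finite, $\|\cdot\|_\rho$ is a Hilbert norm. It satisfies $\|u\|\le\|u\|_\rho$ and $\|Au\|_\rho\le\rho\|u\|_\rho$. The nondecreasing function $q$ measures how well $v$ can be matched by a vector that decays at the rate $\rho$. The next lemma says that a vector which matches $v$ better must stay correlated with $v$ for a long time. The function $\varphi$ in its proof acts like the analytic cut-off functions of Hardy space theory.

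\head{Lemma 2.4.} {\it If $\|u\|\le1$ and $0<\rho<1$, then}
\[
\ip vu\le q(\rho)+\Big(2n(1-\rho^2)\sum_{t\ge0}\rho^{2t}\ip v{A^tu}^2\Big)^{1/2}.
\]

\head{Proof.} Take $T=\rho A$, $\sigma=\rho^2$ and $\varphi=\prod_j\varphi_j$, where
\[
\varphi_j(\zeta)=\frac{|\mu_j|}{\mu_j}\,\frac{\mu_j-\zeta}{1-\bar\mu_j\zeta}\quad(|\mu_j|\ge\sigma),\qquad
\varphi_j(\zeta)=\frac{\sigma^2-\bar\mu_j\zeta}{\sigma(1-\bar\mu_j\zeta)}\quad(|\mu_j|<\sigma).
\]
On $|\zeta|=\sigma$ each $\varphi_j$ has the same modulus as the corresponding factor of $B$. The factors of the first kind cancel the zeros of $B$ in $|\zeta|\ge\sigma$. The product has real coefficients. Since $D_T\ge D$, Lemma~2.3 gives $\|\varphi(\rho A)u\|_\rho\le1$.

A factor of the second kind equals $(\sigma-\omega)/(1-\sigma\omega)$ with $\omega=\bar\mu_j\zeta/\sigma$. Hence $|\varphi|\le1$ on the unit disc. Also $\varphi(0)\ge\rho^{2n}$. If $1-\varphi=\sum_tc_t\zeta^t$, then Parseval's identity gives
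\[
\sum_tc_t^2\le2(1-\varphi(0))\le2n(1-\rho^2).
\]
Finally,
\[
\ip vu-q(\rho)\le\ip v{u-\varphi(\rho A)u}=\sum_tc_t\rho^t\ip v{A^tu},
\]
and we apply the Cauchy--Schwarz inequality. \done

\subsection{Deriving the logarithmic bound}

We measure $\CC$ by the norm
\[
\psi(u)=\gamma\max_{x\in\CC}\ip ux .
\]
Since $\pm re\in\CC$, we have
\begin{equation}\label{psilow}
\psi(u)\ge\gamma^2r\,|\ip vu| .
\end{equation}
Invariance gives an upper estimate in which the control no longer appears.

\head{Lemma 2.5.} {\it Let $U$ be a random vector with $\E U=Au$ and $\E|\ip vU|>0$. Then}
\[
\psi(u)\le\E\psi(U)+\frac{D(u)}{4\,\E|\ip vU|}.
\]

\head{Proof.} Choose $x\in\CC$ with $\psi(u)=\gamma\ip ux$, and an allowed $z=(x,p)$ with $Mz\pm|z|^2e\in\CC$. Then $\psi(U)\ge\gamma\ip U{Mz}+\gamma^2|z|^2|\ip vU|$. Taking expectations and using (\ref{id}), we get
\[
\psi(u)\le\E\psi(U)-\gamma^2|z|^2\,\E|\ip vU|+\gamma|z|\sqrt{D(u)} .
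\]
Now maximize the right side over $|z|$. \done

\head{Lemma 2.6.} {\it Let $H$ and $G$ be jointly Gaussian, with arbitrary means, and let ${\rm Var}\,G\ge\beta^2$ with $\beta>0$. Then for $\theta>0$}
\[
\E\frac{H^2}{|G|+\theta}\le\frac{1+\log(1+\beta/\theta)}{\beta}\,\E H^2 .
\]

\head{Proof.} Let $Z$ be the standardization of $G$. Write $H=a_0+a_1Z+H'$ with $H'$ centred and independent of $Z$. Then $\E(H^2\mid Z)\le(1+Z^2)\E H^2$. We have $(1+s^2)\exp(-s^2/2)/\sqrt{2\pi}<1/2$ for all $s$. So the distribution of $G$, weighted by $H^2$, has density at most $\E H^2/(2\beta)$. Integrate this over $|G|\le\beta$, and use $1/(|G|+\theta)\le1/\beta$ elsewhere. \done

\head{Proof of Theorem 2.2(b).} Put $\Phi=\sqrt n\log(2+\tau/n)$. It remains to show that $\gamma^2r\le4000\,\Phi$.

\medskip\noindent{\it 1) Choosing the time scales.}
Let $\bar\rho^{\,2}=2^{-1/\tau}$, so that $1-\bar\rho^{\,2}\ge1/(2\tau)$. Grouping the times into blocks of length $\tau$ gives $\|v\|_{\bar\rho}^2\le\sum_j2^{j+1}4^{-j}=4$. Hence $q(\bar\rho)\ge1/2$. For $k\ge0$ put
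\[
q_k=\tfrac12-2^{-k-2},\qquad \rho_k=\inf\{\rho\in[\tfrac12,\bar\rho]:q(\rho)\ge q_k\}.
\]
By compactness and Fatou's lemma there are vectors $u_k$ with $\|u_k\|_{\rho_k}\le1$ and $\ip v{u_k}\ge q_k\ge1/4$. They satisfy
\begin{equation}\label{corr}
(1-\rho_k^2)\sum_{t\ge0}\rho_k^{2t}\ip v{A^tu_{k+1}}^2\ge\frac{(q_{k+1}-q_k)^2}{2n}=\frac{4^{-k-3}}{2n}.
\end{equation}
If $\rho_k=1/2$, the term $t=0$ is enough. Otherwise apply Lemma~2.4 to $u_{k+1}$ with $1/2\le\rho<\rho_k$, where $q(\rho)<q_k$, and let $\rho$ increase to $\rho_k$.

Let $S_k=\max\{\psi(u):\|u\|_{\rho_k}\le1\}$. This sequence is bounded, because $\|u\|\le\|u\|_{\rho_k}$. By (\ref{psilow}), $\gamma^2r\le4S_0$. We shall estimate $S_k$ in terms of $S_{k+1}$.

\medskip\noindent{\it 2) Adding noise.}
Fix $k$. Write $\rho=\rho_k$ and $w=u_{k+1}$, and let $u$ attain $S_k$. Put
\[
s=\tfrac1{16}\sqrt{1-\rho^2},\qquad \ell=\lceil2/(1-\rho^2)\rceil .
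\]
Then $\rho^\ell\le1/2$ and $s^2\big(\ell+1/(1-\rho^2)\big)\le1/64$. With independent standard Gaussian variables $\xi_j$, $j\in\mathbb Z$, define
\[
Y_0=s\sum_{j\ge0}\rho^j\xi_{-j}A^jw,\qquad Y_{t+1}=AY_t+s\xi_{t+1}w,\qquad U_t=A^tu+Y_t .
\]
Let $\E_t$ be the expectation given all $\xi_j$ with $j\le t$, and let $G_t=\ip v{U_{t+1}}$. By convexity $S_k\le\E\psi(U_0)$. Applying Lemma~2.5 conditionally at each step gives
\begin{equation}\label{chain}
S_k\le\E\psi(U_\ell)+\sum_{t<\ell}\E\frac{D(U_t)}{4\,\E_t|G_t|}.
\end{equation}

\medskip\noindent{\it 3) Estimating the terms.}
We have $\|A^\ell u\|_{\rho_k}\le1/2$. By independence, $\E\|Y_\ell\|^2_{\rho_{k+1}}\le1/64$. Hence
\[
\E\psi(U_\ell)\le S_k/2+S_{k+1}/8 .
\]
The identity $\E\|U_{t+1}\|^2=\E\|U_t\|^2-\E D(U_t)+s^2\|w\|^2$ gives
\[
\sum_{t<\ell}\E D(U_t)\le\E\|U_0\|^2+\ell s^2\le65/64 .
\]

The coefficient of $\xi_{t+1-j}$ in $G_t$ has modulus at least $s\rho^j|\ip v{A^jw}|$. So (\ref{corr}) gives
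\[
{\rm Var}\,G_t\ge\beta^2,\qquad\beta=2^{-k-7}/\sqrt{2n}.
\]
The newest noise term alone gives
\[
\E_t|G_t|\ge\sqrt{2/\pi}\,s\,\ip vw\ge\theta,\qquad\theta=1/(128\sqrt\tau).
\]
By this bound and Jensen's inequality,
\[
\frac1{\E_t|G_t|}\le\frac2{\E_t|G_t|+\theta}\le2\,\E_t\frac1{|G_t|+\theta}.
\]
Now $D(U_t)$ is a sum of squares of variables that are jointly Gaussian with $G_t$, and $\beta/\theta\le\sqrt{\tau/n}$. By Lemma~2.6 the sum in (\ref{chain}) is at most
\[
\frac12\cdot\frac{65}{64}\cdot2^{k+7}\sqrt{2n}\,\Big(1+\log\big(1+\sqrt{\tau/n}\,\big)\Big)\le230\cdot2^k\Phi .
\]
Here we used $1+\log(1+\sqrt y)\le\frac52\log(2+y)$.

\medskip\noindent{\it 4) Summing over the scales.}
We have shown that $S_k\le S_{k+1}/4+460\cdot2^k\Phi$. Since the $S_k$ are bounded, iteration gives $S_0\le920\,\Phi$. Therefore $\gamma^2r\le3680\,\Phi$. \done

\section{Comparing the ZSR-, OGY- and LQ-methods}

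We return to the situation of \cite{cl}. There is one parameter, so $W=w$ is a vector, and $J$ has distinct eigenvalues $\lambda_i$. As in that paper we use coordinates in which $J$ is diagonal, apart from the usual $2\times2$ blocks for complex pairs. The constant $K$ is measured in these coordinates. Then $J$ has an orthonormal complex eigenbasis $e_i$, and we suppose that $w=\sum_ib_ie_i$ with all $b_i\ne0$.

We also suppose that $\big||\lambda_i|-1\big|\ge d$ for all $i$, where $0<d\le1$, and that the set $I_u$ of unstable indices is not empty. In Subsections 3.1 and 3.2 the positive constants $c$ and $C$ depend only on $d$ and on an upper bound for $|w|$.

\subsection{The radius formulae}

If $A$ has the characteristic polynomial $\chi$, the coefficients $\alpha_i=Le_i$ are given by the pole placement formula \cite{mm}
\begin{equation}\label{pp}
\alpha_i=\frac{-\chi(\lambda_i)}{b_i\prod_{j\ne i}(\lambda_i-\lambda_j)}.
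\end{equation}
Theorem~2.1 of \cite{cl} is the case $\chi(\lambda)=\lambda^n$. Suppose that the eigenvalues with indices in a set $\mathcal I$ are moved to zero and the others are kept. Taking all indices gives the ZSR-method, and $\mathcal I=I_u$ gives the OGY-method. Let $\|\cdot\|_2$ be the Euclidean norm of the coefficients of a power series in $\zeta$, and define
\[
\Gamma_{\mathcal I}=\max_{i\in\mathcal I}\ \frac{|\lambda_i|^2}{|b_i|^2}\,
\Big\|\prod_{j\in\mathcal I,\,j\ne i}\frac{\lambda_i(1-\lambda_j\zeta)}{\lambda_i-\lambda_j}\Big\|_2^2,
\]
\[
\Gamma_*=\max_{i\in I_u}\ \frac{|\lambda_i|^2-1}{|b_i|^2}
\prod_{j\in I_u,\,j\ne i}\Big|\frac{\lambda_i\bar\lambda_j-1}{\lambda_i-\lambda_j}\Big|^2 .
\]
We write $\Gamma_{\rm ZSR}$ and $\Gamma_{\rm OGY}$ for the two choices of $\mathcal I$.

\head{Theorem 3.1.} {\it Let $(r,\Gamma)$ be any of the pairs $(r_{\rm ZSR},\Gamma_{\rm ZSR})$, $(r_{\rm OGY},\Gamma_{\rm OGY})$, $(r_{\rm LQ},\Gamma_*)$ and $(r_*,\Gamma_*)$. Then $1+\Gamma\le\gamma^2\le Cn(1+\Gamma)$ and}
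\[
\frac c{n(1+\Gamma)}\le Kr\le\frac{C\sqrt n}{1+\Gamma}.
\]

\head{Proof.} Write $\hat x=\sum_tx_t\zeta^t$, and similarly $\hat p$ and $\hat N$. The map (\ref{map}) becomes
\begin{equation}\label{gen1}
(I-\zeta J)\hat x=x_0+\zeta w\hat p+\zeta\hat N .
\end{equation}
For a linear rule, the determinant formula for a rank one perturbation turns this into
\begin{equation}\label{gen2}
\det(I-\zeta A)\,\hat p=L\,{\rm adj}(I-\zeta J)\,(x_0+\zeta\hat N).
\end{equation}

Take $N=0$ and $x_0=e_i$. On the unit circle $(I-\zeta J)^{-1}$ has Euclidean norm at most $1/d$. So every square summable orbit satisfies
\begin{equation}\label{cost}
1+\|\hat p\|_2^2\le\sum_t|z_t|^2\le\|\hat p\|_2^2+d^{-2}\big(1+|w|\,\|\hat p\|_2\big)^2 .
\end{equation}
For the ZSR- and OGY-methods, (\ref{gen2}) gives $\hat p=\alpha_i\prod_{j\in\mathcal I,\,j\ne i}(1-\lambda_j\zeta)$ if $i\in\mathcal I$, and $\hat p=0$ otherwise. By (\ref{pp}) the maximum of $\|\hat p\|_2^2$ over $i$ is $\Gamma_{\mathcal I}$.

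In the free setting, (\ref{gen1}) shows that a square summable control gives a square summable orbit exactly when $\hat p(1/\lambda_j)=-\delta_{ij}\lambda_i/b_i$ for all $j\in I_u$. For stable $i$ we can take $\hat p=0$. For unstable $i$, divide $\hat p$ by the Blaschke product with zeros $1/\lambda_j$, $j\in I_u\setminus\{i\}$. This preserves the norm. The least squared norm of a series with value $y$ at $\zeta_0$ is $|y|^2(1-|\zeta_0|^2)$. So the least $\|\hat p\|_2^2$ is the $i$th term in $\Gamma_*$.

The number $\gamma^2$ lies between $\max_ie_i^*Pe_i$ and $n$ times this maximum. Thus (\ref{cost}) gives the bounds on $\gamma^2$. The bounds on $r$ follow from Theorem~2.2 once we know that $\varrho\le1-d/4$. This is clear for ZSR and OGY.

For the LQ-rule, suppose that $Ax=\mu x$ with $x\ne0$ and $1-d/4<|\mu|<1$. Put $y=Px$ and $p=Lx$. Taking $p=0$ in (\ref{id}) gives $P=I+J^\top PA$. Hence
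\[
(\mu-J)x=wp,\qquad y=x+\mu J^\top y,\qquad p=-\mu w^\top y .
\]
Neither $\mu$ nor $1/\mu$ is an eigenvalue of $J$. So $p\ne0$, and elimination gives
\[
1+\sum_i\frac{|b_i|^2}{(\mu-\lambda_i)(\mu^{-1}-\bar\lambda_i)}=0 .
\]
With $\mu/|\mu|$ in place of $\mu$ each denominator would be positive. Passing to $\mu$ changes its argument by at most $\arcsin\frac14+\arcsin\frac13<\pi/2$. So every term has positive real part, which is a contradiction. \done

\subsection{Several unstable directions}

\head{Corollary 3.2.} {\it Suppose that the $k$ unstable eigenvalues are real, have the same sign, and have modulus at most $\Lambda$. Then}
\[
r_{\rm LQ}\ge c\,n^{-5/2}(1+1/\Lambda)^{2k}\,r_{\rm OGY}.
\]

\head{Proof.} The polynomial $\prod_{j\in I_u,\,j\ne i}(1-\lambda_j\zeta)$ has $k$ coefficients, and at one of the points $\pm1$ it equals $\prod(1+|\lambda_j|)$. So its squared norm is at least $k^{-1}\prod(1+|\lambda_j|)^2$. Also $|\lambda_i\lambda_j-1|\le|\lambda_i\lambda_j|$. Comparing term by term, we get
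\[
\Gamma_{\rm OGY}\ge k^{-1}(1+1/\Lambda)^{2k-2}\,\Gamma_* .
\]
Each factor of the product in $\Gamma_*$ is at least one, so $\Gamma_*\ge2d/|w|^2$. Now apply Theorem~3.1. \done

If $k$ is proportional to $n$ and $\Lambda$ stays bounded, the OGY-method therefore loses an exponential factor for every such linear part.

\subsection{Merging eigenvalues}

Let $k\ge2$ of the eigenvalues be $\lambda+\varepsilon c_1,\dots,\lambda+\varepsilon c_k$, with $\lambda$ real and the $c_j$ real and distinct. Keep $w$ fixed. Keep the other eigenvalues fixed, real and different from $\lambda$. As $\varepsilon\to0+$, Theorem~3.1 gives two cases.
\begin{itemize}
\item If $|\lambda|>1$, all four radii have the exact order $\varepsilon^{2k-2}$. The narrowing seen in \cite{cl} thus occurs for the guaranteed basin of every rule.
\item If $0<|\lambda|<1$, then $r_{\rm ZSR}$ has the exact order $\varepsilon^{2k-2}$, while $r_{\rm OGY}$ stays bounded away from zero. So the guaranteed basins of the two methods need not be alike.
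\end{itemize}

For linear rules the first rate does not require a specially chosen remainder. It occurs in any smooth family that satisfies one generic condition. Let $y_i=1/\big(b_i\prod_{j\le k,\,j\ne i}(c_i-c_j)\big)$ for $i\le k$, and $y_i=0$ for $i>k$.

\head{Proposition 3.3.} {\it Let $|\lambda|>1$. Let the remainder $N_\varepsilon(z)$ vanish at $z=0$ together with its first derivatives, and let its second derivatives in $z$ be continuous in $(\varepsilon,z)$ near $(0,0)$. Suppose that $y\cdot\partial_p^2N_0(0)\ne0$. Then there are $\delta,c,C>0$ such that for small $\varepsilon>0$:

(a) under the ZSR-, OGY- and LQ-rules, every orbit with $|x_0|<c\varepsilon^{2k-2}$ stays in $|z|\le\delta$ and tends to the origin;

(b) under every stabilizing linear rule, some orbit with $|x_0|\le C\varepsilon^{2k-2}$ leaves $|z|\le\delta$.}

\head{Proof.} We begin with (b). All constants are independent of $\varepsilon$ and of the rule. A stable $\chi$ has bounded coefficients and satisfies $|\chi(\lambda)|\ge(|\lambda|-1)^n$. By (\ref{pp}), the number $g=|L|$ has the exact order $\varepsilon^{1-k}$, and $L^\top/g=\pm y/|y|+O(\varepsilon)$. Taylor's formula gives $\kappa,\delta>0$ and $0<\theta\le1$ such that, for small $\varepsilon$,
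\[
|LN_\varepsilon(z)|\ge\kappa gp^2\qquad\mbox{if }|z|\le\delta\mbox{ and }|x|\le\theta|p| .
\]
As long as the orbit stays in $|z|\le\delta$, the coefficient of $\zeta^{t+1}$ in (\ref{gen2}) gives
\begin{equation}\label{rec}
|p_{t+1}-LN_\varepsilon(z_t)|\le C_1\Big(\max_{j\le t}|p_j|+g|x_0|+g\max_{j<t}|z_j|^2\Big).
\end{equation}

Start at $x_0=QL^\top/g^3$, with a large constant $Q$. Then $p_0=g|x_0|=Q/g$, and $|x_0|\le\theta p_0$ for small $\varepsilon$. Suppose that up to time $t$ we have $|z_j|\le\delta$ and $|x_j|\le\theta|p_j|$, and that $|p_j|$ has grown by a factor of at least $\kappa Q/2>1$ at each step. The right side of (\ref{rec}) is then at most
\[
C_1\big(2/Q+8/(\kappa Q)^2\big)gp_t^2\le\kappa gp_t^2/2 .
\]
Hence $|p_{t+1}|\ge\kappa gp_t^2/2\ge(\kappa Q/2)|p_t|$. Also $|x_{t+1}|\le C_2|p_t|\le\theta|p_{t+1}|$ if $Q$ is large. So the growth continues until the orbit leaves $|z|\le\delta$. Since $|x_0|=Q/g^2$, this proves (b).

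For (a), Taylor's formula gives a constant $K$, independent of $\varepsilon$, that is valid for $|z|\le\delta$. For the three rules $\gamma^2$ has the order $\varepsilon^{2-2k}$. On $\mathcal E(1/2)$ we therefore have $|z|\le\|x\|\le1/(2K\gamma)\le\delta$ for small $\varepsilon$. By (\ref{lyap}) the interior of this ellipsoid is invariant and is attracted to the origin. \done

\section{Attaining the bounds}

\head{Theorem 4.1.} {\it (a) The constant $1/2$ in (\ref{main}) cannot be increased.

(b) For every $n\ge2$ there is a saddle with one parameter for which the ZSR-method has $K\gamma^2r\ge\sqrt n/24$.

(c) There is an absolute constant $c>0$ with the following property. For all integers $n\ge2$ and $\tau_0\ge1$ there is an $n$-dimensional system for which, in the free setting, $\tau\le\tau_0$ and}
\[
K\gamma^2r_*\ge c\sqrt{\min(n,\tau_0)}\,\log(2+\tau_0/n).
\]

We again take $K=1$. For (a), let $n=1$, $W=0$ and $J=\lambda\in(0,1)$. Then $r=1-\lambda$ and $\gamma^2=1/(1-\lambda^2)$, so $\gamma^2r\to1/2$ as $\lambda\to1$.

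For the other parts we use Theorem~2.1(b). It shows that a point lies in $\CC$ if its orbit can be kept bounded for every admissible $N$.

\subsection{A chain with ZSR-control}

\head{Proof of (b).} In the standard basis let
\[
Ae_1=\sqrt n\,e_2,\qquad Ae_j=e_{j+1}\quad(2\le j<n),\qquad Ae_n=0 .
\]
Take $W=e_1$ and $J=A+2e_1e_1^\top$. The ZSR-rule is $L=-2e_1^\top$, and $\gamma^2\ge\sum_t|A^te_1|^2\ge n^2/2$.

Put $s=1/(12n^2)$ and let $|x_0|\le\sqrt n\,s$. Suppose that $|z_j|^2\le s$ for $j<t$. In
\[
x_t=A^tx_0+\sum_{j<t}A^{t-1-j}N(z_j)
\]
the first coordinate has modulus at most $\sqrt n\,s$. The other coordinates receive three contributions, each of norm at most $ns$. The first is $A^tx_0$. The second comes from the first coordinates of the $N(z_j)$, and consists of at most $n$ orthogonal vectors of norm at most $\sqrt n\,s$. The third comes from their other coordinates, and consists of at most $n$ vectors of norm at most $s$. Hence
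\[
|z_t|^2\le5ns^2+9n^2s^2\le s .
\]
By induction the orbit is bounded. So $r\ge\sqrt n\,s$ and $\gamma^2r\ge\sqrt n/24$. \done

\subsection{A rotating source with nonlinear control}

In this example the remainder acts mainly along one direction. The logarithm is gained by applying the control chiefly at the times when that direction is almost perpendicular to the state.

\head{Proof of (c).} Let $k,\ell\ge1$ be integers with $2k\le n$. Put
\[
T=k\ell,\qquad\eta=\ell^{-4},\qquad a=(1+\eta/4)^{1/T},\qquad h_\ell=1+\tfrac12+\dots+\tfrac1\ell .
\]
Then $\log a\ge\eta/(5T)$. Identify $\R^n$ with $\mathbb C^k\times\R^{n-2k}$. Let $O$ be the orthogonal map that is the identity on the second factor and acts on the first by
\[
(\zeta_1,\dots,\zeta_k)\to(\exp(i\pi/\ell)\,\zeta_k,\ \zeta_1,\dots,\zeta_{k-1}).
\]
Let $e_1$ be the first real basis vector.

\medskip\noindent{\it 1) Controlling a model system.}
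Consider
\begin{equation}\label{model}
\xi_{t+1}=aO\xi_t+q_t+f_te_1,\qquad|f_t|\le|q_t|^2,
\end{equation}
with control $q_t\in\R^n$ and an arbitrary scalar disturbance $f_t$. Let $X=|\xi_0|>0$. For $0\le t<T$ put
\[
d_t=O^{-t-1}e_1,\qquad c_t=|\xi_0\cdot d_t|/X,\qquad\theta=1/(\ell\sqrt k),
\]
\[
H=\sum_{t<T}\frac1{c_t+\theta},\qquad\omega_t=\frac1{H(c_t+\theta)}.
\]

Each of the $k$ complex coordinate planes contains $\ell$ of the $d_t$, and they lie on lines spaced by the angle $\pi/\ell$. Let $\beta_j$ be the length of the projection of $\xi_0/X$ on the $j$th plane. Counting the lines from the direction perpendicular to this projection, the $s$th line has $c_t\le\pi s\beta_j/\ell$. The mean of the $\beta_j$ is at most $k^{-1/2}$. Jensen's inequality therefore gives
\[
H\ge\sum_{s=1}^\ell\sum_{j=1}^k\frac\ell{\pi s\beta_j+k^{-1/2}}\ge H_0,\qquad H_0=\frac{T\sqrt k\,h_\ell}5 .
\]

Suppose that $X\le X_0=H_0/(20\eta)$, and use the controls $q_t=-\eta\omega_t(aO)^{t+1}\xi_0$. Since $\sum_t\omega_t=1$,
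\[
(aO)^{-T}\xi_T=(1-\eta)\xi_0+b,\qquad b=\sum_{t<T}a^{-t-1}f_td_t ,
\]
where $|a^{-t-1}f_t|\le2\eta^2\omega_t^2X^2$. From $\sum_t\omega_t^2c_t\le1/H_0$ we get $|\xi_0\cdot b|\le\eta X^2/10$. From $\omega_t\le\ell\sqrt k/H_0\le5/k$ we get $\omega_t^2\le5\ell/(\sqrt k\,H_0)$. Adding $\ell$ terms in each of $k$ orthogonal planes gives
\[
|b|\le10\eta^2\ell^2X^2/H_0\le\sqrt\eta\,X/2 .
\]
Consequently
\[
|(1-\eta)\xi_0+b|^2\le(1-\eta+\eta/5+\eta/4)X^2\le(1-\eta/4)^2X^2 .
\]
Thus $|\xi_T|\le(1-\eta^2/16)X_0$. If $\xi_0=0$ we take $q_t=0$.

\medskip\noindent{\it 2) Changing coordinates.}
For small $\delta>0$ let $\Delta={\rm diag}(1,\delta,\dots,\delta)$, and take
\[
J=a\Delta^{-1}O\Delta,\qquad W=\delta^2\Delta^{-1}.
\]
With $x=\delta^4\Delta^{-1}\xi$ and $p=\delta^2q$, the map (\ref{map}) becomes
\[
\xi_{t+1}=aO\xi_t+q_t+\Delta g_t,\qquad|g_t|\le|q_t|^2+\delta^2|\xi_t|^2 .
\]
On bounded sets $\Delta g_t$ differs by $O(\delta)$ from a disturbance permitted in (\ref{model}). The period $T$ is fixed and the controls above are bounded. So for small $\delta$ they still return the ball $|\xi|\le X_0$ into itself after $T$ steps. Repeating them keeps the orbit bounded. Hence $r_*\ge\delta^4X_0$.

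\medskip\noindent{\it 3) Finding $\gamma$ and $\tau$.}
We have $x^\top Px=\delta^4\xi^\top P_\delta\xi$. Here $P_\delta$ is the optimal cost for the system $\xi\to aO\xi+q$, with cost $|q|^2+\delta^4|\Delta^{-1}\xi|^2$ per step. A finite cost forces $\xi_0=-\sum_t(aO)^{-t-1}q_t$. The Cauchy--Schwarz inequality then gives $P_\delta\ge(a^2-1)I$. Taking $x=e_1$, we get $\gamma^2\ge\delta^{-4}(a^2-1)$, and so
\[
\gamma^2r_*\ge(a^2-1)X_0\ge\frac{2\eta}{5T}\,X_0=\frac{\sqrt k\,h_\ell}{250}.
\]

The rule $q=-(a-a^{-1})O\xi$ has cost $(a^2-1+O(\delta^2))|\xi|^2$. Thus $P_\delta\to(a^2-1)I$ as $\delta\to0$, and the controlled matrix $(I+P_\delta)^{-1}aO$ tends to $a^{-1}O$. For $t=4T/\eta=4k\ell^5$ we have $a^{-t}\le\exp(-4/5)<1/2$. So $\tau\le4k\ell^5$ for small $\delta$.

If $\tau_0\ge4$, choose
\[
k=\min(\lfloor n/2\rfloor,\lfloor\tau_0/4\rfloor),\qquad\ell=\big\lfloor(\tau_0/(4k))^{1/5}\big\rfloor .
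\]
Then $\tau\le\tau_0$, $k\ge\min(n,\tau_0)/8$ and $h_\ell\ge\max\{1,\frac15\log(\tau_0/(2n))\}$. This gives the claim. If $\tau_0<4$, take $J=0$ and use the lower bound in (\ref{main}). \done

\section{Discussion}

Two conclusions can be drawn.
\begin{enumerate}
\item One matrix equation determines the best guaranteed radius, over all rules, up to a factor of order $\sqrt{\min(n,\tau)}\log(2+\tau/n)$. This order is exact. For the ZSR-method the whole guaranteed basin is determined up to the factor $2\sqrt n$, which is less than $3.5$ in the dimensions studied in \cite{cl}.
\item Fast local convergence does not imply a large basin. Moving the unstable eigenvalues to zero can cost an exponential factor. Moving the stable ones as well can cost an unbounded factor in a fixed dimension. The loss of the LQ-rule is limited by (\ref{near}).
\end{enumerate}

Apart from Proposition~3.3, the upper bounds concern the worst admissible remainder. A particular map may have a much larger basin, as the unbounded strips found in \cite{cl} for the H\'enon map show. Proposition~3.3 does not cover maps that are affine in the parameter.

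We have not tried to optimize the constant $4000$. The example in Theorem~4.1(c) uses $n$ parameters and a nonlinear rule. We do not know whether the logarithm is also needed for a single parameter, or for a fixed linear rule.

\begin{thebibliography}{99}
\small
\bibitem{am} B.D.O. Anderson and J.B. Moore, {\it Optimal Control: Linear Quadratic Methods}, Prentice Hall, 1990.
\bibitem{bdt} J.S. Baggett, T.A. Driscoll and L.N. Trefethen, A mostly linear model of transition to turbulence, {\it Phys. Fluids} 7 (1995), 833.
\bibitem{bcb} E. Berthier, J. Carpentier and F. Bach, Fast and robust stability region estimation for nonlinear dynamical systems, {\it Proc. European Control Conference}, 2021.
\bibitem{be} D.P. Bertsekas, Infinite-time reachability of state-space regions by using feedback control, {\it IEEE Trans. Automat. Control} 17 (1972), 604.
\bibitem{cl} P. Chanfreau and H. Lyyjynen, Viewing the efficiency of chaos control, {\it J. Nonlinear Math. Phys.} 6 (1999), 314; arXiv:nlin/9907202.
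\bibitem{ds} E.B. Davies and B. Simon, Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle, {\it J. Approx. Theory} 141 (2006), 189.
\bibitem{es} D.A. Egolf and J.E.S. Socolar, Failure of linear control in noisy coupled map lattices, arXiv:chao-dyn/9712018.
\bibitem{eh} A. Enayati Kafshgarkolaei and M.S. Hemati, Local stability and stabilization of quadratic-bilinear systems using Petersen's lemma, arXiv:2503.21040.
\bibitem{gcs} R.O. Grigoriev, M.C. Cross and H.G. Schuster, Pinning control of spatiotemporal chaos, {\it Phys. Rev. Lett.} 79 (1997), 2795.
\bibitem{gh} R.O. Grigoriev and A. Handel, Spectral theory for the failure of linear control in a nonlinear stochastic system, arXiv:nlin/0209060.
\bibitem{hmv} B. Houska, M.A. M\"uller and M.E. Villanueva, Polyhedral control design: theory and methods, arXiv:2412.13082.
\bibitem{je} D. Jerison, General mixing time bounds for finite Markov chains via the absolute spectral gap, arXiv:1310.8021.
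\bibitem{ksh} A. Kalur, P. Seiler and M.S. Hemati, Nonlinear stability analysis of transitional flows using quadratic constraints, arXiv:2004.05440.
\bibitem{kh} H.K. Khalil, {\it Nonlinear Systems}, 3rd ed., Prentice Hall, 2002.
\bibitem{klh} G. Kreiss, A. Lundbladh and D.S. Henningson, Bounds for threshold amplitudes in subcritical shear flows, {\it J. Fluid Mech.} 270 (1994), 175.
\bibitem{lg} C. Liu and D.F. Gayme, An input-output inspired method for permissible perturbation amplitude of transitional wall-bounded shear flows, arXiv:2006.16484.
\bibitem{mm} D.Q. Mayne and P. Murdoch, Modal control of linear time invariant systems, {\it Int. J. Control} 11 (1970), 223.
\bibitem{ogy} E. Ott, C. Grebogi and J.A. Yorke, Controlling chaos, {\it Phys. Rev. Lett.} 64 (1990), 1196.
\bibitem{qw} C. Quan and G. Wang, Endpoint asymptotics of optimal stabilization prefactors, arXiv:2609.05863.
\bibitem{rgod} F.J. Romeiras, C. Grebogi, E. Ott and W.P. Dayawansa, Controlling chaotic dynamical systems, {\it Physica D} 58 (1992), 165.
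\bibitem{sfl} M. Serry, M. Fitzsimmons and J. Liu, Safe and robust domains of attraction for discrete-time systems: a set-based characterization and certifiable neural network estimation, arXiv:2603.03082.
\bibitem{sr} T. Summers and J. Ruths, Performance bounds for optimal feedback control in networks, {\it Proc. American Control Conference}, 2018.
\bibitem{srw} O. Szehr, D. Reeb and M.M. Wolf, Spectral convergence bounds for classical and quantum Markov processes, arXiv:1301.4827.
\end{thebibliography}

\end{document}
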